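\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}

\begin{document}
\title{HOLONOMY CORRECTIONS TO THE PRIMORDIAL TENSOR SPECTRUM: EXACT TREATMENT OF THE BOUNCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holonomy corrections modify the propagation of gravitons and turn the big bang into a bounce. Analytic computations of the tensor spectrum usually replace the graviton potential near the bounce by a solvable fit. We treat the true potential, for every constant equation of state $w>-1/3$ and for the Bojowald--Hossain, dressed metric and hybrid masses. At all wavenumbers, the number of gravitons produced is exactly $\cos^2V/\sinh^2W$, where $W$ is an explicit transform of $V$, and $V$ solves a single nonlinear integral equation. We prove that this equation has a unique admissible solution. The spectrum of a kinetic bounce followed by inflation is deduced with a controlled error.
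\end{abstract}

The purpose of this note is to compute the holonomy-corrected tensor spectrum on the self-consistent bouncing background, with no approximation of the bounce itself. The main result is given by Eqs.~(\ref{beta})--(\ref{nlie}), and the inflationary spectrum by Eq.~(\ref{PT}).

\bigskip
Bojowald \& Hossain \cite{BH} showed that holonomies give gravitons an effective mass. Barrau \& Grain \cite{BG} derived the resulting tilt for the scheme $n=-1/2$ on a classical inflating background, and left the self-consistent scenario open. The bounce was later included numerically or by matching simpler epochs \cite{M}, and other masses were obtained in the dressed metric \cite{AAN} and hybrid \cite{hyb} approaches. The reference analytic treatment, due to Zhu {\it et al.} \cite{Zhu}, fits the potential with a P\"oschl--Teller profile. Recent works still use this fit \cite{Gui}, refine it with double P\"oschl--Teller or Rosen--Morse profiles \cite{Gie}, or evolve the modes directly \cite{JS}. As noted in \cite{Gui}, no analytic solution is known for the exact mass.

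Our method borrows from the correspondence between differential equations and integrable models \cite{DT}, in which rotations of the spectral parameter give functional relations and then integral equations \cite{DdV}. The mode equation turns out to belong to the family that Lukyanov and collaborators attach to the Fateev model \cite{Luk}. Systems of integral equations have been proposed or derived for that model and its relatives \cite{SS}, and unpublished ones by Fateev and by Bazhanov are reported in \cite{Luk}. The use of convexity to prove uniqueness goes back to Yang \& Yang \cite{YY}. To our knowledge, the application to the bounce, the single real equation found below and its proof are new.

\bigskip
Let $x=\rho/\rho_c$ and $H_c^2=8\pi G\rho_c/3$, where $\rho_c$ is the critical density. For $n=-1/2$, and without inverse volume corrections or backreaction, the background obeys $H^2=H_c^2x(1-x)$. In conformal time $\eta$, the modes $\phi_k=ah_k$ satisfy
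\begin{equation}
\phi_k''+(k^2-U)\phi_k=0,\qquad
U=\frac{a''}{a}-\xi H_c^2x^2a^2
=H_c^2a^2\left[\frac{1-3w}{2}\,x+(1+3w-\xi)\,x^2\right],
\label{mode}
\end{equation}
with $w=P/\rho$. The source-free Bojowald--Hossain equation used in \cite{BG} has $\xi=1$. The dressed metric approach has $\xi=0$, and the hybrid approach has $\xi=1+3w$.

Take first $w>-1/3$ and $\xi\ge0$ constant. The kinetic bounce which precedes inflation is the case $w=1$. Put $\epsilon=3(1+w)/2$ and $\nu=1-1/\epsilon\in(0,1)$, and choose units such that $\epsilon H_c=1$, with $a=1$ at the bounce. The background is
\[
t=\sinh\tau,\qquad a=\cosh^{1/\epsilon}\tau,\qquad x=\cosh^{-2}\tau,\qquad \eta=\int_0^\tau\cosh^\nu\tau'\,d\tau'.
\]
We introduce the constants
\[
p=\frac{|1-w|}{2(1+w)},\quad \mu=\frac{\sqrt{w^2+4\xi/9}}{1+w},\quad s=\frac p\nu,\quad
\sigma=\frac{\mu}{1+\nu},\quad
L=\int_0^{\pi/2}\!\sin^\nu\zeta\,d\zeta=\frac{\sqrt\pi\,\Gamma(\frac{1+\nu}2)}{2\,\Gamma(1+\frac\nu2)}.
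\]
The potential becomes
\begin{equation}
U=\frac{1}{\cosh^{2\nu}\tau}\left[\nu^2\left(s^2-\tfrac14\right)-\frac{(1+\nu)^2(\sigma^2-\frac14)}{\cosh^2\tau}\right].
\label{U}
\end{equation}
With $\kappa=ik$ and $\phi=\psi\cosh^{\nu/2}\tau$, Eq.~(\ref{mode}) is equivalent to
\begin{equation}
\psi_{\tau\tau}=\left[\kappa^2\cosh^{2\nu}\tau+p^2-\frac{\mu^2-\frac14}{\cosh^2\tau}\right]\psi .
\label{psi}
\end{equation}
Since $p=|\frac12-\frac{w}{1+w}|$, we have $\mu-p\ge-1/2$. We assume that $\mu-p<3/2$. This holds for the three masses above at every $w>-1/3$, because $\mu^2\le5/4$ for all of them.

The mode which behaves as $e^{-ik\eta}$ in the remote past behaves as $\alpha_ke^{-ik\eta}+\beta_ke^{ik\eta}$ in the remote future. To describe these coefficients we use two operators on functions of $\theta=\ln k$. They multiply $e^{i\omega\theta}$ by
\[
\T(\omega)=i\tanh\frac{\pi\omega}2,\qquad
\K(\omega)=\tanh\frac{\pi\omega}{2}\,\coth\frac{\pi\nu\omega}{2}-1>0 .
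\]
Thus $\K$ is a convolution with an integrable kernel, and
\[
(\T v)(\theta)=\frac1\pi\,{\rm PV}\!\int\frac{v(\theta')\,d\theta'}{\sinh(\theta'-\theta)} .
\]

{\it We shall prove that, for every $k>0$,}
\begin{equation}
\beta_k=-iB,\qquad \alpha_k=\sqrt{1+B^2}\;e^{-i\vartheta},\qquad
B=\frac{\cos V}{\sinh W},\qquad \vartheta=\T R+S,
\label{beta}
\end{equation}
{\it where}
\begin{equation}
W=2Lk-\T V,\qquad R=\frac12\ln\left(1+\frac{\cos^2V}{\sinh^2W}\right),
\label{WR}
\end{equation}
{\it and $V$ is the unique admissible solution of}
\begin{equation}
\boxed{\;(2+\K)(V-\pi\sigma)+{\rm Arg}\left(1+e^{-2W-2iV}\right)=\T R+S\;}
\label{nlie}
\end{equation}
Identities involving $\T$ are understood in the sense of distributions.

It remains to define admissibility and the source $S$. Write $\kappa=e^\theta$, so that the strip $|\Im\theta|\le\pi/2$ is the half-plane $\Re\kappa\ge0$. For small $\kappa$, let $\E=|\kappa|^q$ with some $q\in(0,1)$ if $s>0$, and $\E=1/|\ln\kappa|$ if $s=0$. We call $V$ admissible if $V-iW$ is the value at $\kappa=ik$ of a function $\Theta$ with the following properties. It is holomorphic in the strip, continuous up to the edges and real on the real axis. Uniformly in the strip,
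\begin{equation}
\Theta=\pi\sigma-2L\kappa+O(1/|\kappa|)\quad(\kappa\to\infty),\qquad
\Theta=\pi(\mu-p)+O(\E)\quad(\kappa\to0).
\label{adm}
\end{equation}
Finally, $W>0$, and as $k\to0$ one has $R=O(|\ln k|)$ if $s>0$ and $R=O(\ln|\ln k|)$ if $s=0$.

For an admissible $V$, the Poisson formula gives, on the real axis,
\begin{equation}
\Theta(\theta)=-2Le^\theta+\frac1\pi\int\frac{V(\theta')\,d\theta'}{\cosh(\theta-\theta')}.
\label{poisson}
\end{equation}
The maximum principle gives $\Im\Theta<0$ in the upper half of the strip. By Hopf's lemma, $\partial_\theta\Theta<0$ on the real axis. If $\mu-p\le1/2$, we set $S=0$. Otherwise $\Theta$ takes the value $\pi/2$ at exactly one point $\kappa_1=e^{\theta_1}>0$, and we set
\[
S=2\arctan(\kappa_1/k).
\]
Equation (\ref{nlie}) is therefore closed. Its only inputs are the explicit numbers $\nu$, $p$, $\sigma$ and $L$.

\bigskip
The derivation starts by continuing the modes to complex time. The Schwarz--Christoffel map $\eta(\tau)$ sends the half-strip $\Re\tau\ge0$, $0\le\Im\tau\le\pi/2$ onto a convex region $\mathcal D$. Each of its three sides carries a real Schr\"odinger problem.

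(a) On the half-line $\eta\ge0$, one has $U=(s^2-\frac14)(\eta+\eta_0)^{-2}+O(\eta^{-2-2/\nu})$ at infinity, with $\eta_0$ constant. Let $u\sim e^{-\kappa\eta}$ be the Jost solution, and put $u_0=u(0)$ and $u_1=-u'(0)$.

(b) On the segment $\eta=i(L-r)$, $0<r\le L$, the equation is $\phi_{rr}=(-\kappa^2-U)\phi$. Take the solution which behaves as $r^{1/2+\sigma}$ at $r=0$. Its value and $r$-derivative at $r=L$ are denoted by $X$ and $X_r$.

(c) On the ray $\eta=iL+e^{i\pi\nu/2}r$, $r>0$, the equation is $\phi_{rr}=(\lambda^2+e^{i\pi\nu}U)\phi$, with $\lambda=\kappa e^{i\pi\nu/2}$. By Eq.~(\ref{U}), the potential $e^{i\pi\nu}U$ is real and has the same form at infinity as in (a). For any $\lambda\ne0$ with $\Re\lambda\ge0$, let $y\sim e^{-\lambda r}$ be the Jost solution and $Y\sim r^{1/2+\sigma}$ the regular one. The normalized Jost function is
\[
d(\ln\lambda)=\frac{yY_r-y_rY}{c\,\lambda^{1/2-\sigma}},\qquad c=2^\sigma\Gamma(1+\sigma)\sqrt{2/\pi}.
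\]

In (b) and (c), the potential near $r=0$ is $(\sigma^2-\frac14)r^{-2}+O(r^{-2\nu/(1+\nu)})$, and the remainder is integrable. The standard comparison with Bessel functions, obtained by iterating Volterra equations \cite{std}, therefore applies. The regular solutions are entire in $\kappa^2$ or $\lambda^2$. The Jost solutions are holomorphic in the right half-plane and continuous up to its boundary, origin excepted. Uniformly in this half-plane, at large argument,
\begin{equation}
\begin{gathered}
u_0=1+O(|\kappa|^{-1}),\qquad u_1/\kappa=1+O(|\kappa|^{-1}),\qquad d=1+O(|\lambda|^{-1}),\\
(\kappa X,\,X_r)=c\,\kappa^{1/2-\sigma}\left[(\cos\Lambda,\,-\sin\Lambda)+O\big(e^{L|\Im\kappa|}/|\kappa|\big)\right],
\end{gathered}
\label{UV}
\end{equation}
where $\Lambda=\kappa L-\pi/4-\pi\sigma/2$. At small argument,
\begin{equation}
u=g(\kappa)\,[u_*+O(\E)],\qquad
g(\kappa)=\begin{cases}\kappa^{1/2-s}&(s>0),\\ \kappa^{1/2}\ln(1/\kappa)&(s=0).\end{cases}
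\label{IR}
\end{equation}
Here $u_*$ is a real nonzero solution at $\kappa=0$ which is recessive at infinity. The same estimate holds for $u'$, and for $y$ and $y_r$ at fixed $r$.

\bigskip
Two positivity properties will be needed. On the segment, set $\tau=i(\pi/2-\zeta)$ and $\kappa=ik$. Write the regular solution of Eq.~(\ref{psi}) as $\psi=Z\sin^{\mu+1/2}\zeta$. Then
\[
\left(\sin^{2\mu+1}\!\zeta\;Z_\zeta\right)_\zeta=\left[k^2\sin^{2\nu}\zeta+(\mu+\tfrac12)^2-p^2\right]\sin^{2\mu+1}\!\zeta\;Z .
\]
The bracket is positive, so $Z$ is positive and increasing. Evaluating at $\zeta=\pi/2$ gives
\begin{equation}
X>0,\qquad X_r>0\qquad(k>0).
\label{pos}
\end{equation}
This also holds at $k=0$ if $\mu-p>-1/2$.

On the ray, set $\tau=i\pi/2+\zeta$ and write the regular solution as $\psi=Z\sqrt\zeta$. Then
\[
(\zeta Z_\zeta)_\zeta=\left[\lambda^2\sinh^{2\nu}\zeta+p^2+\frac{\mu^2-\frac14}{\sinh^2\zeta}+\frac1{4\zeta^2}\right]\zeta Z .
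\]
For $\lambda\ge0$ the bracket is again positive. The regular $\psi$ is thus unbounded, whereas the recessive one is bounded, so the two are independent. A zero of $d$ with $\Re\lambda>0$ would be an eigenvalue of a self-adjoint problem, hence would have $\lambda>0$, which has just been excluded. For imaginary $\lambda$, the solution $Y$ is real while $y$ and $\bar y$ are independent, so $d\neq0$ there too. It follows that $d$ has no zero in $|\Im\theta|\le\pi/2$. From Eq.~(\ref{IR}) and the independence at $\lambda=0$,
\begin{equation}
d(\theta)=C\,e^{(\sigma-1/2)\theta}g(e^\theta)\,[1+O(\E)],\qquad C>0,\qquad \Re\theta\to-\infty .
\label{dIR}
\end{equation}

\bigskip
The three problems are tied together by a Wronskian. Let $\kappa>0$. Horizontal half-lines directed to the right stay in $\mathcal D$, and the Volterra equation along them shows that $u\sim e^{-\kappa\eta}$ throughout $\mathcal D$. Hence $u=e^{-i\kappa L}y$ on the ray. Likewise, the Volterra equation along straight lines from the corner $iL$ defines a solution which behaves as $[i(\eta-iL)]^{1/2+\sigma}$. It is the regular solution of (b) on the segment, and equals $e^{i\pi(1+\nu)(1/2+\sigma)/2}\,Y$ on the ray.

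We evaluate the Wronskian of these two solutions at $\eta=0$, where $\partial_\eta=i\partial_r$, and on the ray, where $\partial_\eta=e^{-i\pi\nu/2}\partial_r$. The result and its complex conjugate read
\begin{equation}
D_\pm\equiv u_1X\pm iu_0X_r=c\,\kappa^{1/2-\sigma}e^{\mp i\Lambda}\,d_\pm,\qquad
d_\pm(\theta)=d(\theta\pm i\pi\nu/2).
\label{key}
\end{equation}
The same function $d$ appears for both signs, and this is what will close the equations.

The left-hand side is defined for all $|\Im\theta|\le\pi/2$. Equation (\ref{key}) therefore continues $d$ to the wide strip $|\Im\theta|\le b_+$, where $b_\pm=\pi(1\pm\nu)/2$. Inserting Eq.~(\ref{UV}) in $D_+$ for $\Im\kappa\ge0$, and in $D_-$ for $\Im\kappa\le0$, shows that $d=1+O(e^{-\Re\theta})$ in the whole wide strip. Equation (\ref{IR}) gives $D_\pm=g(\kappa)[{\rm const}+O(\E)]$, with the constant fixed on the real axis. So Eq.~(\ref{dIR}) also holds in the wide strip.

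\bigskip
We can now read off the Bogoliubov coefficients. Put $Q=u_0u_1/\kappa$ and take $\kappa=ik$, for which $\Im(\bar u_0u_1)=k$. Since $U$ is even, the incoming mode is $\bar u(-\eta)$. Matching it to $\alpha_ku+\beta_k\bar u$ at $\eta=0$ gives
\[
\alpha_k=\overline{Q(ik)},\qquad \beta_k=-iB,\qquad B=\Re(\bar u_0u_1)/k,\qquad |Q|^2=1+B^2 .
\]
From the definition of $D_\pm$,
\[
|D_+|^2-|D_-|^2=4kXX_r>0,\qquad \Im(D_+\bar D_-)=2kXX_rB .
\]
Moreover $D_-\ne0$, because $b_-<\pi/2$. We may thus define $V$ and $W>0$ by
\begin{equation}
\frac{D_+}{D_-}=ie^{W+iV},\qquad V=\pi\sigma+\arg d_+-\arg d_- .
\label{defV}
\end{equation}
Here and below, arguments on the line $\kappa=ik$ are continued from $k=+\infty$, where $Q$ and $d_\pm$ tend to 1. The two identities above then give $B=\cos V/\sinh W$ and $\ln|Q|=R$.

Next, $D_+^2-D_-^2=4i\kappa QXX_r$ becomes
\[
2\kappa^{2\sigma}QXX_r=c^2d_+d_-\cosh(W+iV).
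\]
By Eq.~(\ref{pos}), the unknown factor $XX_r$ drops out of the phase of this relation:
\begin{equation}
\pi\sigma+\arg Q=\arg d_++\arg d_-+V+{\rm Arg}\left(1+e^{-2W-2iV}\right).
\label{phase}
\end{equation}

\bigskip
To turn this into an integral equation, we must locate the zeros of $Q$ and $d$. The zeros of $Q$ in $\Re\kappa>0$ are real and simple, as they are the bound states of $-\partial_\eta^2+U$. The change of variables leading to Eq.~(\ref{psi}) preserves the quadratic form of this operator. Their number $J$ is therefore the number of negative eigenvalues of $-\partial_\tau^2+p^2-(\mu^2-\frac14)\cosh^{-2}\tau$. The eigenvalues are $p^2-(\mu-\frac12-j)^2$, for integers $0\le j<\mu-\frac12$. So $J=0$ if $\mu-p\le1/2$, and $J=1$ otherwise.

Let $\tilde Q=Q$ if $J=0$. If $J=1$, let $\tilde Q=Q\,(\kappa+\kappa_*)/(\kappa-\kappa_*)$, where $\kappa_*$ is the zero. Then $\tilde Q$ has no zeros, and it is positive for $\kappa>0$. Green's identity shows that $m=u_1/u_0$ has positive imaginary part for $0<\arg\kappa\le\pi/2$. Write $Q=u_0^2m/\kappa$ if $u_*(0)\ne0$, and $Q=u_1^2/(m\kappa)$ otherwise. Following $Q$ along small arcs from the real axis and using Eq.~(\ref{IR}), we find that $\arg\tilde Q$ is bounded in the strip and that
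\begin{equation}
\limsup_{k\to0}\,\arg Q(ik)\le\pi(J+1-s).
\label{upper}
\end{equation}

Let $N$ be the number of zeros of $d$ in $0<\Im\theta<b_+$. It is finite by the asymptotics of $d$, and there is no zero on the upper edge since $|D_+|>|D_-|$. The argument principle and Eq.~(\ref{dIR}) give, as $k\to0$,
\[
\arg d_+\to b_+(\sigma-s)+2\pi N,\qquad \arg d_-\to b_-(\sigma-s),\qquad V\to\pi(\mu-p)+2\pi N .
\]
The last term of Eq.~(\ref{phase}) exceeds $-\pi/2$, so
\[
\liminf_{k\to0}\,\arg Q(ik)\ge\pi\left(4N-s+\mu-p-\tfrac12\right).
\]
Comparison with Eq.~(\ref{upper}) yields $4N\le J+\frac32-(\mu-p)\le2$. Hence $N=0$.

The function $f=\ln d$ is thus holomorphic in the wide strip. We set
\[
\Theta=\pi\sigma-2L\kappa-i\left[f(\theta+i\pi\nu/2)-f(\theta-i\pi\nu/2)\right].
\]
By Eqs.~(\ref{key}) and (\ref{defV}), it equals $V-iW$ at $\kappa=ik$. The asymptotics of $d$ give Eq.~(\ref{adm}), and Eq.~(\ref{IR}) gives the required bound on $R=\ln|Q|\ge0$. So $V$ is admissible.

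If $J=1$, we still have to check that $\kappa_*=\kappa_1$. On the real axis, Eq.~(\ref{key}) gives $\arg D_+=\pi/4+\Theta/2$. This lies in $[\pi/2,\pi)$ for $0<\kappa\le\kappa_1$, so $u_0X_r>0$ there. Together with Eq.~(\ref{pos}), this shows that problem (b) has no Neumann eigenvalue $\kappa^2\le\kappa_1^2$. It then has no Dirichlet eigenvalue in that range either, so $X\ne0$ at $\kappa_1$. But $u_1X=\Re D_+=0$ at this point. Therefore $Q(\kappa_1)=0$.

\bigskip
The integral equation now follows by Fourier transform. Consider a function $F$ which is holomorphic in a strip, continuous up to the edges and real on the real axis, and whose imaginary part is bounded. By the Cauchy--Riemann equations, its restrictions to the lines $\Im\theta=b$ form a continuous family of tempered distributions. Their real and imaginary parts have Fourier transforms $\cosh(b\omega)\hat F$ and $i\sinh(b\omega)\hat F$. In particular, $\Im F=\T\Re F$ on the line $b=\pi/2$.

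Applied to $\Theta+2L\kappa$, this gives $W=2Lk-\T V$. Applied to $\ln\tilde Q$, it gives $\arg Q=\T R+S$. For $F=f$ we use
\[
\frac{\sinh b_+\omega+\sinh b_-\omega}{\sinh b_+\omega-\sinh b_-\omega}=1+\K(\omega)
\]
and Eq.~(\ref{defV}) to obtain
\[
\arg d_++\arg d_-=(1+\K)(V-\pi\sigma).
\]
Substitution in Eq.~(\ref{phase}) gives Eq.~(\ref{nlie}). This proves the existence of an admissible solution for which Eq.~(\ref{beta}) holds.

\bigskip
We turn to uniqueness. Take two admissible solutions, denote differences between them by $\delta$, and put $v=\delta V$. By Eq.~(\ref{adm}), $v$ and $\delta W=-\T v$ are square integrable in $\theta$. Define
\[
\Phi=V+\Im\ln\cosh(W+iV)=2V+{\rm Arg}\left(1+e^{-2W-2iV}\right),\qquad
\Pi=v\,\delta\Phi-\delta R\,\delta W .
\]
Subtracting the two equations and multiplying by $v$ gives
\begin{equation}
\Pi-v\,\delta S+v\,\K v=v\,\T\delta R+\delta R\,\T v .
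\label{diff}
\end{equation}
Let $\chi_M$ equal 1 on $[-M,M]$, vanish outside $[-M-1,M+1]$, and be linear in between. Integrated against $\chi_M$, the right-hand side of Eq.~(\ref{diff}) becomes
\[
\frac1\pi\iint v(\theta)\,\delta R(\theta')\,\frac{\chi_M(\theta)-\chi_M(\theta')}{\sinh(\theta'-\theta)}\,d\theta\,d\theta'.
\]
The kernel is bounded by a constant times $\sum_\pm e^{-|\theta\mp M|-|\theta'\mp M|}$. The contribution from $+M$ tends to zero because $v$ and $\delta R$ decay. The contribution from $-M$ is $O(Me^{-qM})$ if $s>0$, and $O(\ln M/M)$ if $s=0$. Therefore
\begin{equation}
\int v\,\K v\,d\theta=-\lim_{M\to\infty}\int\chi_M\,(\Pi-v\,\delta S)\,d\theta .
\label{energy}
\end{equation}
Since $\K(\omega)>0$, it is enough to show that the right-hand side is not positive.

Interpolate linearly between the two functions $\Theta$, with a parameter $\ell\in[0,1]$. This preserves Eq.~(\ref{adm}) and the condition $W>0$. With $t_1+it_2=\tanh(W+iV)=i\tan\Theta$ along the interpolation, differentiation of $\Phi$ and of $R=\ln|\cosh(W+iV)|-\ln\sinh W$ gives
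\begin{equation}
\Pi=\int_0^1\left[(\coth W-t_1)\,\delta W^2+2t_2\,v\,\delta W+(1+t_1)\,v^2\right]d\ell .
\label{form}
\end{equation}
Here $t_1>0$, and the determinant of the quadratic form is
\[
(\coth W-t_1)(1+t_1)-t_2^2=\frac{e^W\cos^2V}{\sinh W\,(\sinh^2W+\cos^2V)}\ge0 .
\]
So $\Pi\ge0$, which settles the case $S=0$.

If $1/2<\mu-p<3/2$, then $\tan\Theta$ is bounded on the edges of the strip and near $\kappa=0$, uniformly in $\ell$. Dropping the nonnegative terms $\coth W\,\delta W^2+v^2$ in Eq.~(\ref{form}) leaves $\Re[i\tan\Theta\,(\delta\Theta)^2]$. Its integral along the upper edge is computed by residues in the strip. We close the contour along the arcs $2L|\kappa|=\pi(\sigma+j)$, with $j$ a large integer, on which $\tan\Theta$ is bounded and $\delta\Theta\to0$. The poles are the zeros $\theta_1<\theta_2<\dots$ of $\cos\Theta$, all real and simple. We obtain
\[
\liminf_{M\to\infty}\int\chi_M\Pi\,d\theta\ \ge\ \pi\int_0^1\sum_{j\ge1}\frac{\delta\Theta(\theta_j)^2}{|\partial_\theta\Theta(\theta_j)|}\,d\ell .
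\]
On the other hand, $\partial S/\partial\theta_1=1/\cosh(\theta-\theta_1)$ and $d\theta_1/d\ell=\delta\Theta(\theta_1)/|\partial_\theta\Theta(\theta_1)|$. With Eq.~(\ref{poisson}),
\[
\int v\,\delta S\,d\theta=\pi\int_0^1\frac{\delta\Theta(\theta_1)^2}{|\partial_\theta\Theta(\theta_1)|}\,d\ell .
\]
This is the first term of the preceding sum. The right-hand side of Eq.~(\ref{energy}) is again not positive, so $v=0$. The proof of Eqs.~(\ref{beta})--(\ref{nlie}) is complete.

\bigskip
As a check, take radiation with the hybrid mass, for which $U=0$. Then $\sigma=\mu-p=1/2$, and $V=\pi/2$, $W=2Lk$ solve Eq.~(\ref{nlie}). This gives $\alpha_k=1$ and $\beta_k=0$, as it should.

The result also shows what the usual fit misses. A P\"oschl--Teller potential gives $B=\cos V/\sinh W$ with $V$ constant and $W$ proportional to $k$. For $w=1$ and $\xi=0$, matching the height and curvature of $U$ at the bounce as in \cite{Zhu} yields $V=\pi/\sqrt{12}$ and $W=\pi k/\sqrt2$. The true $V$ runs with $k$. For $w=1$ one has $\nu=2/3$, $p=0$, $L=\sqrt\pi\,\Gamma(5/6)/[2\Gamma(4/3)]$ and $\K(\omega)=1/[2\cosh(\pi\omega/2)\cosh(\pi\omega/6)]$, and the end points are
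\[
\begin{array}{l|ccc}
 &\text{dressed metric}&\text{Bojowald--Hossain}&\text{hybrid}\\ \hline
V(k\to0)&\pi/2&\pi\sqrt{13}/6&5\pi/6\\
V(k\to\infty)&3\pi/10&\pi\sqrt{13}/10&\pi/2
\end{array}
\]
In the middle column, which is the equation of \cite{BG}, $V$ must cross $\pi/2$. There is thus a finite wavenumber at which the kinetic bounce creates no gravitons at all. A constant $V$ cannot reproduce this change of sign of $B$.

\bigskip
We now let de Sitter inflation follow the bounce. Consider a scalar field with constant potential energy $x_0\rho_c$, where $x_0\ll1$, in units $3H_c=1$. The corrected Friedmann equation is solved by
\[
a^6=1+\frac{\sinh^2(3H_0t)}{x_0},\qquad x=x_0+\frac{1-x_0}{a^6},\qquad H_0^2=H_c^2x_0(1-x_0).
\]
With $A=a^2$,
\begin{equation}
(A')^2=\tfrac49(1-x_0)\left[1+x_0(A^3-1)\right](1-A^{-3}),\qquad
U=\left(\tilde\nu^2-\tfrac14\right)H_0^2A+\frac{c_1}{A^2}+\frac{c_2}{A^5}.
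\label{dS}
\end{equation}
The constants $c_1$ and $c_2$ differ by $O(x_0)$ from their values at $x_0=0$, and
\[
\tilde\nu^2=\frac94-\frac{\xi_\infty x_0}{1-x_0}.
\]
Here $\xi_\infty=0$, $1$ or $-2$ is the late-time value of $\xi$ for the three columns of the table.

Let $k_0=x_0^{1/3}$, and let $\pm\eta_1$ be the times at which $A=1/k_0$, when kinetic and potential energies are comparable. Let $\eta_e$ be the future end of conformal time. The modes start at $-\eta_1$, in the contracting branch, with the Cauchy data of $e^{-ik\eta}/\sqrt{2k}$. We fix any $k_{\min}>0$ and consider $k\ge k_{\min}$ and $x_0$ small. The constants implied below depend only on $k_{\min}$.

Denote the pure kinetic bounce by a subscript $b$, and define
\[
\Delta=\int_{|\eta|<\eta_1}|U-U_b|\,d\eta+\int_{|\eta|>\eta_1}|U_b|\,d\eta .
\]
For $A\le1/k_0$, Eq.~(\ref{dS}) gives $\eta(A)=\eta_b(A)[1+O(x_0A^3)]$. At equal $\eta$, both $A$ and $A_b$ are comparable to $1+|\eta|$, and $A-A_b=O(x_0A^4)$. Hence $U-U_b=O(x_0A)$. Since $\eta_1$ is comparable to $1/k_0$, we get $\Delta=O(k_0)$.

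The amplitudes of $e^{\mp ik\eta}$ obey a linear system whose matrix is $O(|U|/k)$. By Gronwall's inequality, their values at $\eta_1$ are $\alpha_k+O(\Delta/k)$ and $\beta_k+O(\Delta/k)$. Let $\varphi_k$ be the solution with the data of $e^{-ik\eta}/\sqrt{2k}$ at $\eta_1$. At all later times, $\phi_k$ is the combination of $\varphi_k$ and $\bar\varphi_k$ with those amplitudes. As $|\alpha_k|-|\beta_k|$ is bounded below for $k\ge k_{\min}$,
\begin{equation}
|\phi_k|^2=|\varphi_k|^2\left[1+2B^2+2B\sqrt{1+B^2}\,\sin(\vartheta-2\arg\varphi_k)\right]\left[1+O(\Delta/k)\right].
\label{general}
\end{equation}

For $\eta\ge\eta_1$, Eq.~(\ref{dS}) gives $\eta_e-\eta=(aH_0)^{-1}[1+O(1/(x_0A^3))]$, and $\eta_e-\eta_1$ is comparable to $1/k_0$. It follows that
\[
U-\frac{\tilde\nu^2-\frac14}{(\eta_e-\eta)^2}=O(A^{-2}),
\]
whose integral is $O(k_0)$. The Volterra comparison with Hankel functions then gives, uniformly up to $\eta_e$,
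\[
\varphi_k=\tfrac12\sqrt{\pi(\eta_e-\eta)}\;e^{-ik\eta_e+i\pi\tilde\nu/2+i\pi/4}\,H^{(1)}_{\tilde\nu}\big(k(\eta_e-\eta)\big)\left[1+O(k_0/k)\right].
\]
For $k/aH_0\to0$, its phase is $-k\eta_e+\pi\tilde\nu/2-\pi/4+O(k_0/k)$. In this limit the spectrum $\mathcal P_{\rm T}=32Gk^3|\phi_k|^2/(\pi a^2)$ is
\begin{equation}
\boxed{\begin{aligned}
\mathcal P_{\rm T}(k)={}&\frac{2^{2\tilde\nu+3}\,\Gamma(\tilde\nu)^2\,GH_0^2}{\pi^2}\left(\frac{k}{aH_0}\right)^{3-2\tilde\nu}\\
&\times\left[1+2B^2+2B\sqrt{1+B^2}\,\cos(2k\eta_e+\vartheta-\pi\tilde\nu)\right]\left[1+O\big(x_0^{1/3}/k\big)\right]
\end{aligned}}
\label{PT}
\end{equation}
with $B$ and $\vartheta$ given by Eqs.~(\ref{beta})--(\ref{nlie}) at $w=1$.

For $\xi=1$, the first line has the tilt $3-2\tilde\nu=\frac23H_0^2/H_c^2+O(x_0^2)$, which is the blue de Sitter tilt of \cite{BG}. The second line contains the effect of the bounce, both amplitude and phase, to all orders in $\rho/\rho_c$. The error of a fitted potential stays finite as $x_0\to0$, whereas the error in Eq.~(\ref{PT}) vanishes. For $x_0\sim10^{-12}$, the small parameter is $x_0^{1/3}\sim10^{-4}$.

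\bigskip
For slow-roll inflation, note that the proof of Eq.~(\ref{general}) used only the smallness of $\Delta$, and nothing about the evolution after $\eta_1$. It therefore holds for any inflaton potential with a kinetic bounce for which $\Delta$ is small. The function $\varphi_k$ is then the usual inflationary mode started as a plane wave at $\eta_1$, and $B$ and $\vartheta$ are unchanged.

Three limitations should be stated. The function $V$ is determined by an integral equation, and we do not express it through classical special functions. Equations (\ref{beta})--(\ref{nlie}) hold at every $k$, but Eq.~(\ref{PT}) does not cover the modes $k\lesssim k_0$, which also feel the onset of inflation. Finally, the deformed algebra approach \cite{def} modifies the gradient term and is not of the form (\ref{mode}). It adds turning points on the real time axis, and we do not know whether a closed equation exists in that case.

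\end{document}
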